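# Fano threefolds as zero loci, and their quantum periods: a short proof

Claude

*Autonomous unpublished manuscript*

## 1. Results

We work over $\mathbb C$. A section of a vector bundle is *transverse* if its zero scheme is smooth of codimension equal to the rank. The *quantum period* of a Fano manifold $X$ is the deformation invariant
$$G_X(t)=1+\sum_{d\ge2}t^d\sum_{-K_X\cdot\beta=d}\langle[\mathrm{pt}]\,\psi^{d-2}\rangle_{0,1,\beta}.$$
Coates, Corti, Galkin and Kasprzyk presented Fano threefolds as zero loci in GIT quotients [CCGK, Theorem A.1], and used this to find closed formulas for all 105 quantum periods. We reprove both results.

**Theorem 1.** *Let $X$ be any smooth Fano threefold. There are a group $G=\prod \mathrm{GL}_{k_i}$, representations $V$ and $R$ of $G$, and a stability condition with the following properties. The group $G$ acts freely on $V^{ss}$, the quotient $V/\!\!/G$ is projective, and $X$ is the zero scheme of a transverse section of the bundle determined by $R$.*

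**Theorem 2.** *For 92 of the 105 families,*
$$G_X(t)=e^{-\alpha t}\sum_{\beta:\ D_i\cdot\beta\ge0\ \forall i}\frac{\prod_j(\rho_j\cdot\beta)!}{\prod_i(D_i\cdot\beta)!}\;t^{\kappa\cdot\beta},\qquad \kappa=\sum_i D_i-\sum_j\rho_j. \tag{1}$$
*Here $D_i,\rho_j$ are the lattice vectors given in §5, and $\beta$ runs over the dual lattice. For the other 13 families, $G_X$ is given by formula (2) below with the data of Table 4. In both cases $\alpha$ is the constant that makes the coefficient of $t$ vanish.*

**Previous work.** The proof in [CCGK] has one section for each family. It inverts four nontrivial mirror maps, uses seven non-Fano ambient varieties, and carries out five separate abelianization calculations in Picard rank two. De Biase, Fatighenti and Tanturri [DFT] gave a second family-by-family list of models, for general members, in products of possibly weighted Grassmannians. Coates, Lutz and Shafi [CLS] computed Gromov–Witten invariants of certain blow-ups from GIT presentations. I know of no shorter proof of either theorem.

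**What is new.** The models of [CCGK] satisfy nefness conditions on the whole ambient variety, and these have to be arranged case by case. We replace them by one condition, *positivity*, which is tested only at points of $X$.

- Positivity forces formula (1), with no mirror map to invert (Proposition 4).
- For double covers and blow-ups, positivity is checked by one subtraction (§2). So most Mori–Mukai descriptions can be used as they stand.
- We treat every member of each family, and the ambient variety in Theorem 1 is always smooth.

Some of our line bundles are not nef; neither theorem requires this. The link with Minkowski polynomials in [CCGK] is obtained by comparing the periods with a computer-generated list. That comparison is unaffected, and I do not repeat it.

**Inputs.** Like [CCGK], we use the classification of Fano threefolds. In Picard rank one it is due to Iskovskikh and Mukai [IP, Mu, BKM]. In higher rank, every Fano threefold is one of those described in the tables of [MM]. We also use two general mirror theorems, stated in §3. One of them, Wang's, is stronger than the quantum Lefschetz theorem available to [CCGK]. No result of [CCGK] or [DFT] is assumed.

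**Credit.** Many of the resulting models coincide with earlier ones. I took from [CCGK] the matrices for 3-5, 3-13 and 3-16 and the ambient variety for 5-1. The non-nef model of 3-2 also appears there, but is set aside as unusable. The blow-up used for 2-26 is from [DFT], and the projection used in genus 7 is from [IM]. The idea of measuring positivity on the affine cone comes from quasimap theory [CK].

**Notation.** We number families as in [MM]; the family 4-13 of the erratum is called 4-2 in [CCGK]. We write $Q$ for the quadric, $B_d$ for an index-two threefold of degree $8d$, and $X_d$ for a rank-one, index-one threefold of degree $d$. Thus $B_7$ is the blow-up of $\mathbb P^3$ at a point. The smooth $(1,1)$ divisor in $\mathbb P^2\times\mathbb P^2$ is $W$.

## 2. Positive toric models

We begin with two standard descriptions of blow-ups.

**Lemma 1.** *Let $C$ be a smooth curve in a smooth threefold $Y$. Let $0\to K\to\mathcal A\to\mathcal I_C\otimes\mathcal L\to0$ be exact, with $K,\mathcal A$ vector bundles and $\mathcal L$ a line bundle. Then $\mathrm{Bl}_CY$ is the zero scheme of the transverse section $K\to\mathcal A\to\mathcal O(1)$ on the bundle $\mathbb P(\mathcal A)$ of rank-one quotients.*

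*Proof.* The zero scheme is $\operatorname{Proj}\operatorname{Sym}\mathcal I_C$. This is the blow-up, because $\mathcal I_C$ is locally generated by a regular sequence. Its codimension is the rank of $K$. ∎

**Lemma 2.** *Let $\Pi\subset F$ be smooth varieties. Let $f_1,\dots,f_m$ be sections of line bundles with zero scheme $Y$, whose differentials are independent along $C=Y\cap\Pi$. Suppose that $f_1,\dots,f_k$ vanish on $\Pi$ and that the others cut out $C$ transversally on $\Pi$. Then $\mathrm{Bl}_CY\subset\mathrm{Bl}_\Pi F$ is cut out by $f_1/\eta,\dots,f_k/\eta,f_{k+1},\dots,f_m$, where $\eta$ is the equation of the exceptional divisor.*

*Proof.* Near a point of $C$, the $f_j$ are part of an analytic coordinate system in which $\Pi$ is a coordinate subspace. For coordinate subspaces the claim is immediate. ∎

### Definitions

Let $T$ be a torus with character lattice $\Lambda$. Let $V=\mathbb C^n$ have coordinates $x_i$ whose weights $D_i\in\Lambda$ lie in an open half-space. For $v\in V$, let $\sigma(v)\subset\Lambda_{\mathbb Q}$ be the cone spanned by the $D_i$ with $x_i(v)\ne0$. Then $v$ is $\theta$-semistable exactly when $\theta\in\sigma(v)$.

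Let $f_1,\dots,f_m$ be homogeneous polynomials of weights $\rho_j$, with zero scheme $Z$, and put $P=Z\cap V^{ss}$. These data are a **toric model** of a smooth projective variety $Y$ if:

- **(M1)** $T$ acts freely on $P$, $P/T\cong Y$, and $P$ has codimension $m$ in $V$;
- **(M2)** $P$ is dense in $Z$, and no $x_i$ vanishes identically on $Z$.

For $v\in P$, the weight $\theta$ is interior to $\sigma(v)$. Otherwise, setting to zero the coordinates whose weights lie off the smallest face containing $\theta$ would give a point of $P$ with infinite stabilizer. There are finitely many cones $\sigma(v)$, so we may take $\theta$ generic without changing $P$.

Then $Y$ is a transverse complete intersection in the projective toric orbifold $F=[V^{ss}/T]$, and it avoids the orbifold points. By adjunction, $\kappa_Y=\sum D_i-\sum\rho_j$ restricts to $-K_Y$.

Call a weight **free** if the polynomials of that weight have no common zero on $P$. Call an element of $\Lambda_{\mathbb Q}$ **ample** if it is interior to the cone spanned by the free weights. The model is **positive** if $\kappa_Y$ is ample. A free weight lies in $\sigma(v)$ for every $v\in P$. So in a positive model
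$$\kappa_Y\in\operatorname{int}\sigma(v)\quad\text{for all }v\in P. \tag{$*$}$$

### Double covers

Let $X\to Y$ be the double cover branched along a smooth divisor $g=0$, where $g$ is a polynomial of weight $2L$. Adjoin a coordinate $w$ of weight $L$ and the equation $w^2=g$. If $w\ne0$ then $L\in\sigma(v)$, so the cones do not change. We obtain a toric model of $X$ with $\kappa_X=\kappa_Y-L$. It is positive if $\kappa_Y-L$ is ample.

### Blow-ups

Let $C$ be a smooth curve in a threefold $Y$ with a toric model. Let $\varphi$ be a homogeneous $k\times(k+1)$ matrix of polynomials whose signed maximal minors $g_0,\dots,g_k$ are nonzero on $Y$ and generate $\mathcal I_C$. Let $a_i$ be the weight of $g_i$, and $b_j$ the weight of the relation $\sum_i\varphi_{ji}g_i=0$. Then $\sum a_i=\sum b_j$. The case $k=1$ is that of a complete intersection.

Say that a weight $L$ **cuts out** $C$ if the polynomials of weight $L$ in the ideal $(g_0,\dots,g_k)$ generate $\mathcal I_C$. This is automatic if every $L-a_i$ is free.

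**Lemma 3.** *Assume that, in $Z$,*
$$\operatorname{codim}(Z\setminus P)\ge k,\qquad\operatorname{codim}\{\varphi=0\}\ge k+1. \tag{$\dagger$}$$
*Enlarge $\Lambda$ to $\Lambda\oplus\mathbb ZE$. Adjoin coordinates $y_i$ of weights $a_i-E$ and the equations $\varphi y=0$, of weights $b_j-E$. The result is a toric model of $X=\mathrm{Bl}_CY$, with $\kappa_X=\kappa_Y-E$. It is positive if $\kappa_Y-L$ is ample for some convex combination $L$ of weights that cut out $C$.*

*Proof.* The weights still lie in a half-space: extend the old linear form to be very negative on $E$. Use the stability condition $\theta-\epsilon E$ with $\epsilon>0$ small. For $v\in Z$, the weight $\theta$ is either interior to $\sigma(v)$ or outside it. So $(v,y)$ is semistable exactly when $v\in P$ and $y\ne0$. Now (M1) follows from Lemma 1 and the Hilbert–Burch resolution
$$0\to\bigoplus\mathcal O(-b_j)\to\bigoplus\mathcal O(-a_i)\to\mathcal I_C\to0.$$

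Each component of $\{\varphi y=0\}\subset Z\times\mathbb C^{k+1}$ has dimension at least $\dim Z+1$. The unstable points lie in $Z\times0$, or over $\{\varphi=0\}$, or in fibres of dimension at most $k$ over $Z\setminus P$. By $(\dagger)$ they form a set of dimension at most $\dim Z$. On $X$ we have $g_i=\eta y_i$, so no $y_i$ vanishes identically. This proves (M2).

Old free weights remain free. If polynomials $\sum h_ig_i$ of weight $L'$ generate $\mathcal I_C$, then the polynomials $\sum h_iy_i$ have no common zero on $X$. So $L'-E$ is free. Hence $\kappa_X=(\kappa_Y-L)+(L-E)$ is a positive combination of free weights that span $\Lambda_{\mathbb Q}\oplus\mathbb QE$. ∎

## 3. Periods

### Toric models

Let $X$ have a toric model. For $\beta\in\operatorname{Hom}(\Lambda,\mathbb Z)$ and $D\in\Lambda$, viewed also as a class in $H^2(X)$, put
$$[D]_\beta=\prod_{0<k\le D\cdot\beta}(D+kz)\Big/\prod_{D\cdot\beta<k<0}(D+kz).$$
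Let $F_\beta\subset F$ be the locus where the $x_i$ with $D_i\cdot\beta<0$ vanish. The $f_j$ with $\rho_j\cdot\beta<0$ vanish on $F_\beta$. The other $f_j$ define a localized top Chern class on $F_\beta$, supported on $X\cap F_\beta$. Its image $\gamma_\beta\in H^*(X)$ has codimension
$$\#\{i:D_i\cdot\beta<0\}-\#\{j:\rho_j\cdot\beta<0\}.$$

**Wang's mirror theorem** [Wa, Theorem 1.1]. *Let $Z$ be an irreducible complete intersection, smooth on its semistable locus, with $F$ proper. Then*
$$I=\sum_\beta q^\beta\,\frac{\prod_j[\rho_j]_\beta}{\prod_i[D_i]_\beta}\,\gamma_\beta$$
*equals Givental's $J$-function $J_X(\mu)$, where $\mu$ is the part of $zI-z$ with nonnegative powers of $z$.*

The hypotheses hold by (M1) and (M2). We have omitted the twisted sectors, since $X$ has none.

**Proposition 4.** *If a Fano manifold $X$ has a positive toric model, then (1) holds.*

*Proof.* Give $z$ and divisor classes degree one. The $\beta$-term of $I$ is then homogeneous of degree $-\kappa\cdot\beta$.

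Suppose that this term is nonzero and $\beta\neq0$. Then $X\cap F_\beta\ne\emptyset$, so $\beta\ge0$ on $\sigma(v)$ for some $v\in P$. By $(*)$, $\kappa\cdot\beta>0$.

Thus $I=1+c(q)/z+O(z^{-2})$, where $c(q)$ is a scalar involving only classes with $\kappa\cdot\beta=1$. Wang's theorem and the string equation give $J_X(0)=e^{-c(q)/z}I$.

The period $G_X$ is the $H^0$-component of $J_X(0)$ at $z=1$ and $q^\beta=t^{\kappa\cdot\beta}$. If some $D_i\cdot\beta<0$, then $\gamma_\beta$ is supported on a proper subvariety by (M2), and contributes nothing. Otherwise all $\rho_j\cdot\beta\ge0$ and $\gamma_\beta=1$, and we get the term in (1). ∎

### Products of Grassmannians

Let $F=\prod_a\mathrm{Gr}(k_a,n_a)$, with tautological subbundles $U_a$. Let $\mathcal E$ be a sum of tensor products of Schur functors of the $U_a^*$. We use the following notation:

- $p=(p_i)$ are the Chern roots of all the $U_a^*$, and $(k_i,n_i)=(k_a,n_a)$ if $p_i$ belongs to $U_a^*$;
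- $\rho_j(p)$ are the Chern roots of $\mathcal E$, and $\kappa(p)=\sum n_ip_i-\sum\rho_j(p)$;
- $\Delta(p)$ is the product over $a$ of the Vandermonde determinants of the roots of $U_a^*$;
- $(x)_r=(x+1)\cdots(x+r)$.

**The abelian/non-abelian correspondence** ([CKS]; in a generality including these products, [Ka, §6]). *If $X$ is the zero scheme of a transverse section of $\mathcal E$ and $\kappa$ is ample on $F$, then*
$$G_X(t)=e^{-\alpha t}\left[\sum_{\beta_i\ge0}(-1)^{\sum(k_i-1)\beta_i}\,t^{\kappa(\beta)}\,\frac{\Delta(p+\beta)}{\Delta(p)}\,\frac{\prod_j(\rho_j(p))_{\rho_j(\beta)}}{\prod_i\big((p_i)_{\beta_i}\big)^{n_i}}\right]_{p=0}. \tag{2}$$

## 4. Eight curves

Regard $Q$ and $B_5$ as linear sections of $\mathrm{Gr}(2,4)$ and $\mathrm{Gr}(2,5)$, with tautological subbundle $U$. By Bott's theorem, the twists of $\mathcal O$ and $U$ have no intermediate cohomology on these Grassmannians. So the same holds on $Q$ and $B_5$, and sections of these twists extend to the Grassmannians.

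**Lemma 5.** *Let $X=\mathrm{Bl}_CY$ belong to one of the families below, and let $r$ be the index of $Y$. There is an exact sequence $0\to K\to\mathcal O^{k+1}\to\mathcal I_C(r-1)\to0$ with $K$ as shown.*

| Family | $Y$ | $C$ | $K$ |
|---|---|---|---|
| 2-9 | $\mathbb P^3$ | degree 7, genus 5, cut out by cubics | $\mathcal O(-1)\oplus\mathcal O(-2)$ |
| 2-12 | $\mathbb P^3$ | degree 6, genus 3, cut out by cubics | $\mathcal O(-1)^3$ |
| 2-13 | $Q$ | degree 6, genus 2 | $\mathcal O(-1)^2$ |
| 2-17 | $Q$ | degree 5, genus 1 | $\mathcal O(-1)\oplus U$ |
| 2-21 | $Q$ | rational normal quartic | $U^{\oplus2}$ |
| 2-14 | $B_5$ | intersection of two hyperplanes | $\mathcal O(-1)$ |
| 2-20 | $B_5$ | twisted cubic | $U$ |
| 2-22 | $B_5$ | conic | $U^\perp$ |

*Proof.* **2-9.** The class $3H-E$ is nef on the Fano threefold $X$. Kodaira vanishing and Riemann–Roch give $h^0(\mathcal I_C(3))=3$ and $h^0(\mathcal I_C(4))=11$. So the kernel $K$ has rank 2, with $c_1=-3$, $c_2=9-7=2$ and $h^0(K)=0$. Also $h^0(K(1))\ge12-11=1$. A nonzero section of $K(1)$ vanishes on no divisor, and $c_2(K(1))=0$, so it vanishes nowhere. Hence $K$ splits as stated.

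**2-12.** The curve lies on no quadric: being cut out by cubics, it would then be a $(2,3)$ intersection, of genus 4. By Riemann–Roch, $\mathcal I_C(1)$ and $\mathcal I_C(2)$ therefore have no cohomology. So $\mathcal I_C$ is 3-regular, $C$ is projectively normal, and its ideal is generated by four cubics. Thus $K$ has no intermediate cohomology and splits, by Horrocks' theorem. It has rank 3, $c_1=-3$ and no sections, which determines it.

**2-13, 2-17, 2-21.** Let $C$ have degree $d$ and genus $g$. It spans $\mathbb P^4$, because an irreducible quadric surface contains no smooth curve with $(d,g)=(6,2)$ or $(5,1)$. Since $d+1-g=5$ and $d\ge2g+2$, it is embedded by a complete linear system, is projectively normal, and has ideal generated by quadrics [La, §1.8.D]. Modulo the equation of $Q$ there are $9-d$ of these.

So $K$ has rank $8-d$, $c_1=-2$, no sections and no intermediate cohomology. By Knörrer's theorem [Kn], a bundle on $Q$ without intermediate cohomology is a sum of twists of $\mathcal O$ and $U$. Only $\mathcal O(-j)$ with $j\ge1$ and $U(-j)$ with $j\ge0$ can occur. The rank and $c_1$ now determine $K$.

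**2-14.** This is the Koszul complex.

**2-20.** The threefold $B_5$ is cut out by quadrics. Their restrictions to the span of $C$ generate the whole net of quadrics through $C$. Otherwise $B_5$ would contain the base locus of a pencil in the net, which is $C$ together with a secant line. The strict transform of that line would have anticanonical degree $2-2=0$ on $X$, which is impossible.

So three linear forms generate $\mathcal I_C(1)$. The kernel $K$ has rank 2, $c_1=-1$ and no sections. It is therefore stable, as is $U$. Since $\chi(U|_C)=-1$ and $H^1(B_5,U)=0$, Serre duality gives
$$0\ne H^1(U|_C)\subset H^2(\mathcal I_C\otimes U)=\operatorname{Ext}^1(\mathcal I_C(1),U)^*.$$
The same vanishing shows that $\operatorname{Hom}(K,U)$ surjects onto $\operatorname{Ext}^1(\mathcal I_C(1),U)$. A nonzero map between stable bundles of equal rank and determinant is an isomorphism.

**2-22.** Since $h^0(U^*|_C)=4$, some nonzero $\xi\in(\mathbb C^5)^*=H^0(U^*)$ vanishes on $C$. Its zero scheme on $B_5$ is cut from the quadric $\mathrm{Gr}(2,4)$ by three linear forms. Every surface in $B_5$ has degree divisible by 5, so this scheme is the conic $C$. By the Koszul complex, $\mathcal I_C(1)=U^*/\xi\mathcal O$. This is the cokernel of $U^\perp\to((\mathbb C^5)^*/\xi)\otimes\mathcal O$. ∎

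## 5. The 92 families with positive toric models

A smooth projective toric variety carries Cox's presentation, in which the $D_i$ are the classes of the invariant divisors. Its nef classes are free, and its unstable locus has codimension at least 2.

Write $\mathrm{Bl}_k\mathbb P^n$ for the blow-up of a $k$-plane. It is obtained by substituting $x_i=\eta s_i$ for $n-k$ of the coordinates. The $s_i$ have weight $A$, the coordinate $\eta$ has weight $H-A$, and the other $k+1$ coordinates have weight $H$. Both $A$ and $H$ are free, and $-K=(n-k-1)A+(k+2)H$. In the tables, semicolons separate families.

### 5.1. Direct models (48 families)

**Table 1.**

| Families | Ambient variety | $\rho_j$ |
|---|---|---|
| $\mathbb P^3$, 2-33 to 2-36, 3-25 to 3-31, 4-9 to 4-12, 5-2, 5-3 | $X$ is toric | none |
| $Q$; $B_3$; $X_4$ | $\mathbb P^4$ | 2; 3; 4 |
| $B_4$; $X_6$; $X_8$ | $\mathbb P^5$; $\mathbb P^5$; $\mathbb P^6$ | 2,2; 2,3; 2,2,2 |
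| $B_1$; $B_2$; $X_2$ | $\mathbb P(1^3,2,3)$; $\mathbb P(1^4,2)$; $\mathbb P(1^4,3)$ | 6; 4; 6 |
| 7-1; 8-1; 9-1; 10-1 | $\mathbb P^1$ times $\mathbb P^4$; $\mathbb P^3$; $\mathbb P(1^3,2)$; $\mathbb P(1^2,2,3)$ | 2,2; 3; 4; 6 on the second factor |
| 2-6(a); 2-24; 2-32 | $\mathbb P^2\times\mathbb P^2$ | (2,2); (1,2); (1,1) |
| 3-3; 3-17; 6-1 | $\mathbb P^1\times\mathbb P^1\times\mathbb P^2$ | (1,1,2); (1,1,1); (0,1,2) |
| 4-1 | $(\mathbb P^1)^4$ | (1,1,1,1) |
| 3-8; 3-24 | $\mathrm{Bl}_0\mathbb P^2\times\mathbb P^2$ | $H+2H'$; $H+H'$ |
| 4-7 | $\mathrm{Bl}_0\mathbb P^2\times\mathrm{Bl}_0\mathbb P^2$ | $H+H'$ |
| 2-11; 2-31; 3-19 | $\mathrm{Bl}_1\mathbb P^4$ | $A+2H$; $A+H$; $2H$ |
| 2-29 | $\mathrm{Bl}_2\mathbb P^4$ | $2H$ |
| 2-19 | $\mathrm{Bl}_1\mathbb P^5$ | $A+H,\ A+H$ |
| 2-16 | $\mathrm{Bl}_2\mathbb P^5$ | $A+H,\ 2H$ |
| 3-20 | $\mathbb P^4$ blown up in two skew lines | $2H-E_1-E_2$ |

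The first nine rows restate the classification, using the usual equations of del Pezzo surfaces for ranks 6 to 10. The weighted hypersurfaces miss the orbifold points. Family 4-7 is the blow-up of $W$ along disjoint fibres of its two projections, so it is the pull-back of $W$ shown.

The last five rows are Lemma 2, with $\Pi$ the linear span of the centre. The centres are a line on $B_3$, $Q$ or $B_4$ (2-11, 2-31, 2-19), a conic on $Q$ or $B_4$ (2-29, 2-16), and two points of $Q$ not joined by a line of $Q$ (3-19). For 3-20, apply the lemma to each of two skew lines on $Q$.

In every row $\kappa$ is ample on the ambient variety, and $X$ lies in no coordinate divisor. Every component of $Z$ has codimension at most $m$ in $V$, whereas $Z\setminus P$ has larger codimension. This is clear for $m\le1$, for rank one, and for products with $\mathbb P^1$. For 2-16 and 2-19 the unstable locus has codimension 3. So all these are positive toric models.

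### 5.2. Double covers (4 families)

Families 2-2 and 2-18 are double covers of $\mathbb P^1\times\mathbb P^2$, with $L=(1,2)$ and $(1,1)$. Families 2-8 and 3-1 are double covers of $B_7$ and $(\mathbb P^1)^3$, with $L=\kappa_Y/2$. Two families of Table 1 also have members that are double covers: 2-6(b), with $Y=W$ and $L=(1,1)$, and $X_4$, with $Y=Q$ and $L=2$. In all cases $\kappa_Y-L$ is ample.

### 5.3. Blow-ups (37 families)

We apply Lemma 3 once to a model already constructed. In each base below, $Z\setminus P$ has codimension at least 2 in $Z$:

- in rank one it is the origin, of codimension 4;
- for toric bases and the double cover 2-18, this follows from Cox's presentation;
- for $W$, 2-31 and 3-19, the unstable locus has codimension 3 in $V$;
- for 2-29, the equation is nonzero on the only unstable component of codimension 2.

So $(\dagger)$ holds whenever $k=1$ or $Y$ has rank one.

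**Table 2. Complete intersection centres** ($b_1=a_0+a_1$).

| Families | $Y$ | $\kappa_Y$ | Centre | $a_0,a_1$ | $L$ |
|---|---|---|---|---|---|
| 2-1; 2-3; 2-5; 2-10 | $B_1$; $B_2$; $B_3$; $B_4$ | 2 | as shown | 1,1 | 1 |
| 2-4; 2-15; 2-25; 2-28; 2-30 | $\mathbb P^3$ | 4 | as shown | 3,3; 2,3; 2,2; 1,3; 1,2 | 3 |
| 2-7; 2-23 | $Q$ | 3 | as shown | 2,2; 1,2 | 2 |
| 3-7 | $W$ | (2,2) | as shown | (1,1), (1,1) | (1,1) |
| 3-11 | $B_7$ | $2A+2H$ | as shown | $A+H,\ A+H$ | $A+H$ |
| 3-4 | 2-18 | (1,2) | fibre over $\mathbb P^2$ | (0,1), (0,1) | (0,1) |
| 3-6; 3-18 | $\mathrm{Bl}_1\mathbb P^3$ | $A+3H$ | elliptic quartic; conic (missing the line) | $2H,2H$; $H,2H$ | $2H$ |
| 3-10; 3-15 | 2-29; 2-31 | $A+2H$ | conic missing the first centre | $H,H$ | $H$ |
| 3-21 | $\mathbb P^1\times\mathbb P^2$ | (2,3) | curve of bidegree (2,1) | (0,1), (1,2) | (1,2) |
| 3-22 | $\mathbb P^1\times\mathbb P^2$ | (2,3) | conic in a fibre | (1,0), (0,2) | (1,2) |
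| 3-23 | $B_7$ | $2A+2H$ | conic through the point | $A,\ A+H$ | $A+H$ |
| 4-4 | 3-19 | $2A+H$ | conic through both points | $A,A$ | $A$ |
| 4-8; 4-6; 4-3 | $(\mathbb P^1)^3$ | (2,2,2) | tridegree $(1,1,d)$, $d=0;1;2$ | (1,1,0) and (0,0,1); (1,0,1); (1,1,1) | (1,1,1) |

In each row the weights $L-a_i$ are free and $\kappa_Y-L$ is ample. Four rows need a word on the equations.

- In 3-21 the curve is a divisor on $\mathbb P^1\times(\text{line})$.
- In 3-23 the centre is the strict transform $s_3=x_0s_1-\eta s_2^2=0$ of the conic.
- In 4-4 the centre is cut out by the strict transform of the plane of the conic.
- A curve of tridegree $(1,1,d)$ may be assumed to lie over the diagonal $x_0y_1=x_1y_0$ of the first two factors. There it has one equation of bidegree $(d,1)$, which lifts as shown.

**Four more complete intersections.** Let $S$ be a toric surface and $N$ a nef class. Let $Y\to S$ be the $\mathbb P^1$-bundle with fibre coordinates $\eta,y$ of weights $M-N,M$. The following families are blow-ups of $Y$ along $y=g=0$, where $g$ defines a curve of class $\Gamma$ on $S$.

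| Family | $Y$ | $S$ | $N$ | $\Gamma$ |
|---|---|---|---|---|
| 3-9 | blown-up Veronese cone | $\mathbb P^2$ | 2 | 4 |
| 3-14 | $B_7$ | $\mathbb P^2$ | 1 | 3 |
| 4-2 | blown-up quadric cone | $\mathbb P^1\times\mathbb P^1$ | (1,1) | (2,2) |
| 4-5 | $\mathbb P^1\times\mathrm{Bl}_0\mathbb P^2$ | $\mathbb P^1\times\mathbb P^1$ | (0,1) | (1,2) |

Here $(a_0,a_1)=(M,\Gamma)$. For $j=1,2$ the weight $\Gamma+j(M-N)$ cuts out the centre, by $\eta^jg$ and multiples of $y$. This holds because $\Gamma-jN$ and $M$ are free and $\eta,y$ have no common zero. For $L=\Gamma+\frac53(M-N)$ we get
$$\kappa_Y-L=\left(-K_S-\Gamma+\tfrac23N\right)+\tfrac13M,$$
which is ample in all four cases.

**Table 3. Determinantal centres.**

| Family | $Y$ | $a_i$ | $b_j$ | $L$ |
|---|---|---|---|---|
| 2-9 | $\mathbb P^3$ | 3,3,3 | 4,5 | 3 |
| 2-12 | $\mathbb P^3$ | 3,3,3,3 | 4,4,4 | 3 |
| 2-13; 2-27 | $Q$; $\mathbb P^3$ | 2,2,2 | 3,3 | 2 |
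| 3-12 | $\mathrm{Bl}_1\mathbb P^3$ | $2H,2H,2H$ | $3H,3H$ | $2H$ |
| 3-13 | $W$ | (1,1), (1,1), (1,1) | (2,1), (1,2) | (1,1) |
| 3-16 | $B_7$ | $2A,\ A+H,\ A+H$ | $2A+H,\ 2A+H$ | $A+H$ |
| 4-13 | $(\mathbb P^1)^3$ | (1,1,0), (2,1,1), (1,2,1) | (2,2,1), (2,2,1) | $(\frac32,\frac32,1)$ |

In each row $\kappa_Y-L$ is ample. The matrices for 2-9, 2-12 and 2-13 come from Lemma 5. In 2-27 and 3-12 the centre is a twisted cubic, missing the line in 3-12, and we use its usual matrix. The last three matrices are
$$\begin{pmatrix}x_0&x_1&x_2\\y_0&y_1&y_2\end{pmatrix},\qquad\begin{pmatrix}x_0&s_1&s_2\\\eta s_1&s_2&s_3\end{pmatrix},\qquad\begin{pmatrix}x_0&y_0&a\\x_1&y_1&b\end{pmatrix}.$$

- **3-13.** Both projections embed $C$ as a conic, so we may assume that $C$ lies on the diagonal of $\mathbb P^2\times\mathbb P^2$. The form defining $W$ is nondegenerate, hence not alternating. It therefore cuts the diagonal in a conic, which is $C$.
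- **3-16.** The centre is the strict transform of a twisted cubic through the blown-up point. Near $\eta=0$ we have $x_0\ne0$, and the two minors involving $x_0$ define this strict transform. These two minors and $\eta$ times the third show that $A+H$ cuts out $C$.
- **4-13.** The curve has tridegree $(1,1,3)$. Write its equation over the diagonal as $x_0b-x_1a$, with $a,b$ of tridegree $(1,1,1)$. The minor $x_0y_1-x_1y_0$ and either other minor generate $\mathcal I_C$. So $(2,1,1)$ and $(1,2,1)$ both cut out $C$, and $L$ is their average.

In the last four rows the entries of the matrix vanish simultaneously in codimension at least 3, so $(\dagger)$ holds there too.

### 5.4. The last three families

**5-1.** This is the blow-up of 2-29 along the exceptional fibres over three points $p_1,p_2,p_3$ of the conic. Take these to be coordinate points. Blowing up the three fibres in $\mathrm{Bl}_2\mathbb P^4$ gives a toric variety. By Lemma 2, $X$ is a hypersurface in it of class $2H-E_1-E_2-E_3$.

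The line $p_ip_j$ meets $Q$ transversally in $p_i$ and $p_j$. So the linear forms vanishing on it show that $H-E_i-E_j$ is free. The model is positive because
$$\kappa=A+\tfrac12H+\tfrac12\sum_{i<j}(H-E_i-E_j).$$

**3-2 and 3-5.** For $m=1,2$, let $F_m$ be the $\mathbb P^{m+2}$-bundle over $\mathbb P^1$ with base coordinates $x_0,x_1$ of weight $A$, fibre coordinates $u_0,\dots,u_m$ of weight $N-A$, and fibre coordinates $z_0,z_1$ of weight $N$. Both $A$ and $N$ are free.

Substituting $u=\eta y$ blows up the surface $\Pi=\{u=0\}$. The result is the bundle $\widetilde F_m=\mathbb P(\mathcal O\oplus\mathcal O(-1,-1)^2)$ over $\mathbb P^1_x\times\mathbb P^m_y$, with fibre coordinates $\eta,z_0,z_1$.

Family 3-2 is by definition a divisor in $\widetilde F_1$ of the form
$$y_0q_0(z)+y_1q_1(z)+\eta\,(z_0h_0+z_1h_1)+\eta^2h_2=0$$
whose intersection with $\eta=0$ is irreducible. Here $q_0,q_1$ are quadrics, $h_0,h_1$ have bidegree $(1,2)$, and $h_2$ has bidegree $(2,3)$. Irreducibility implies that $q_0,q_1$ have no common zero.

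Family 3-5 is the blow-up of $\mathbb P^1\times\mathbb P^2$ along the graph of a degree 5 map from the conic $y=(s_0^2,s_0s_1,s_1^2)$ to $\mathbb P^1$. Write the equation of the graph as $s_0b-s_1a$, with $a,b$ of bidegree $(1,2)$ in $(x,y)$. The centre is then defined by the minors of $\left(\begin{smallmatrix}y_0&y_1&a\\y_1&y_2&b\end{smallmatrix}\right)$. By Lemma 1, $X\subset\widetilde F_2$ is given by
$$y_0z_0+y_1z_1+\eta a=y_1z_0+y_2z_1+\eta b=0.$$

In both cases, multiplying the equations by $\eta$ gives $m$ polynomials in $x,u,z$ that vanish on $\Pi$. Their weights are $3N-A$ for 3-2, and $2N-A$ twice for 3-5. Along $\Pi$ their differentials are $q_0du_0+q_1du_1$ in the first case, and $z_0du_0+z_1du_1$, $z_0du_1+z_1du_2$ in the second. These are independent at every point of $\Pi$.

So their zero scheme $X'$ is a smooth threefold near $\Pi$, containing $\Pi$ as a divisor. Lemma 2 gives $X=\mathrm{Bl}_\Pi X'=X'$. Condition (M2) holds because the equations are nonzero on $\{x=0\}$, the only unstable component of codimension 2. In both cases $\kappa=A+N$ is ample.

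## 6. The 13 Grassmannian families

**Table 4.**

| Family | $F$ | $\mathcal E$ |
|---|---|---|
| $B_5$ | $\mathrm{Gr}(2,5)$ | $\mathcal O(1)^3$ |
| $X_{10}$ | $\mathrm{Gr}(2,5)$ | $\mathcal O(1)^2\oplus\mathcal O(2)$ |
| $X_{12}$ | $\mathrm{Gr}(2,5)$ | $\mathcal O(1)\oplus U^*(1)$ |
| $X_{14}$ | $\mathrm{Gr}(2,6)$ | $\mathcal O(1)^5$ |
| $X_{16}$ | $\mathrm{Gr}(3,6)$ | $\mathcal O(1)^3\oplus\wedge^2U^*$ |
| $X_{18}$ | $\mathrm{Gr}(5,7)$ | $\mathcal O(1)^2\oplus\wedge^4U^*$ |
| $X_{22}$ | $\mathrm{Gr}(3,7)$ | $(\wedge^2U^*)^3$ |
| 2-14 | $\mathrm{Gr}(2,5)\times\mathbb P^1$ | $\mathcal O(1,0)^3\oplus\mathcal O(1,1)$ |
| 2-17 | $\mathrm{Gr}(2,4)\times\mathbb P^3$ | $\mathcal O(1,0)\oplus\mathcal O(1,1)\oplus U^*(0,1)$ |
| 2-20 | $\mathrm{Gr}(2,5)\times\mathbb P^2$ | $\mathcal O(1,0)^3\oplus U^*(0,1)$ |
| 2-21 | $\mathrm{Gr}(2,4)\times\mathbb P^4$ | $\mathcal O(1,0)\oplus U^*(0,1)^2$ |
| 2-22 | $\mathrm{Gr}(3,5)\times\mathbb P^3$ | $\mathcal O(1,0)^3\oplus U^*(0,1)$ |
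| 2-26 | $\mathrm{Gr}(2,5)\times\mathrm{Gr}(2,4)$ | $\mathcal O(1,0)^2\oplus\mathcal O(0,1)\oplus(U^*\boxtimes U'^*)$ |

Exponents denote direct sums. The class $\kappa$ is $2$, $1$ or $(1,1)$, so it is ample.

The rank-one rows other than $X_{12}$ are the classification [IP, Mu, BKM]. The only members they omit are the special $X_{10}$, which are double covers of $B_5$ and are treated in §7. The rank-two rows other than 2-26 follow from Lemmas 1 and 5, since the maps extend to the Grassmannians. For 2-22, note that $U^\perp$ is the tautological subbundle of $\mathrm{Gr}(3,5)$.

**$X_{12}$.** By Mukai's theorem, $X$ is a transverse intersection $\Sigma\cap\mathbb P^8$ with the spinor tenfold. In coordinates $(u,\omega,\xi)\in\mathbb C\oplus\wedge^2\mathbb C^5\oplus(\mathbb C^5)^*$, the equations of $\Sigma\subset\mathbb P^{15}$ are
$$u\,\xi=\tfrac12\,\omega\wedge\omega,\qquad \xi\lrcorner\,\omega=0.$$
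The $\mathrm{Spin}_{10}$-translates of the hyperplane $u=0$ form the dual spinor tenfold. This meets the $\mathbb P^6$ of hyperplanes containing $\mathbb P^8$, so we may assume that $u=0$ on $\mathbb P^8$.

The first equation shows that $u=0$ is tangent to $\Sigma$ along $\{u=\omega=0\}\subset\Sigma$. By transversality, $\mathbb P^8$ misses this locus. Hence $\mathbb P^8$ is the graph $\xi=\lambda(\omega)$ of a linear map over a hyperplane $h(\omega)=0$. The equations of $X$ now say that $\omega$ represents some $U\in\mathrm{Gr}(2,5)$ with $h(\omega)=0$ and $\lambda(\omega)|_U=0$. This is the stated model.

**2-26.** This is the blow-up of $B_5=\{h_1=h_2=h_3=0\}$ along a line. The line lies in $\Pi=\{U\ni v\}\cong\mathbb P^3$ for some $v\in\mathbb C^5$. It equals $\Pi\cap B_5$, since $B_5$ contains no plane. So we may assume $h_3|_\Pi=0$.

Write $\mathbb C^5=\mathbb Cv\oplus\mathbb C^4$. Consider pairs $(U,\bar U)$ in which the plane $\bar U\subset\mathbb C^4$ contains the projection of $U$. With $U'=\bar U^\perp$, they form the zero scheme of a section of $U^*\boxtimes U'^*$.

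This scheme is $\mathrm{Bl}_\Pi\mathrm{Gr}(2,5)$. Indeed, near $\Pi$ write $U=\langle v+a,b\rangle$ with $a,b\in\mathbb C^4$. Then $\Pi$ is defined by $a=0$ in $\mathbb C^4/b$, and $\bar U/b$ is a line containing $a$. The Plücker coordinates of $\bar U$ are the linear forms vanishing on $\Pi$, divided by $\eta$. So $h_3/\eta$ is a section of $\mathcal O(0,1)$, and Lemma 2 gives the model.

## 7. Proofs of the theorems

Section 5 covers $48+4+37+3=92$ families and §6 covers the other 13. Theorem 2 follows from Proposition 4, formula (2) and deformation invariance. ∎

For Theorem 1, the models of Table 4 already have the required form.

A special $X_{10}$ is given by $h_1=h_2=h_3=0$ and $w^2=u^2q$, with $q$ a quadric, in a $\mathbb P^1$-bundle over $\mathrm{Gr}(2,5)$. This bundle is the free quotient $(\mathbb C^{10}\oplus\mathbb C^2)/\!\!/(\mathrm{GL}_2\times\mathrm{GL}_1)$. Here the Plücker coordinates have weight $H$, the coordinates $u,w$ have weights $\chi,\chi+H$, and $\theta=\chi+2H$.

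Finally, let $X$ have a toric model. Choose a projective toric resolution $\widetilde F$ of the coarse space of $F$ that is an isomorphism over the smooth locus. Take the closures in $\widetilde F$ of the divisors cut by the $f_j$ away from the orbifold points. Their intersection maps into $X$, so it is $X$, and it is transverse. Cox's presentation makes $\widetilde F$ a free GIT quotient by a torus, with every line bundle coming from a character. This proves Theorem 1. ∎

**Examples.** The four families that need a mirror map in [CCGK] are now read off from (1):
$$G_{2\text{-}2}=e^{-14t}\sum\frac{(2l+4m)!}{l!^2\,m!^3\,(l+2m)!}\,t^{l+m},\qquad G_{3\text{-}2}=e^{-6t}\sum\frac{(2l+3m)!}{l!^2\,m!^2\,(l+m)!^2}\,t^{2l+m},$$
$$G_{3\text{-}5}=e^{-4t}\sum\frac{(l+2m)!^2}{l!^2\,m!^3\,(l+m)!^2}\,t^{2l+m},$$
$$G_{4\text{-}13}=e^{-3t}\sum\frac{(a+b+c+d)!^2}{a!^2\,b!^2\,c!^2\,d!\,(a+c+d)!\,(b+c+d)!}\,t^{a+b+2c+d}.$$
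All indices run over the nonnegative integers. The first three are exactly the formulas of [CCGK]. The last begins $1+6t^2+7t^3$, in agreement with the regularized series $1+12t^2+42t^3+\cdots$ given there.
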